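\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\nn}{\nonumber}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Twisting algebraically special solutions\\ with a non-aligned Maxwell field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao and Zhao showed in the Newman-Penrose formalism that algebraically special vacuum solutions have a closed radial form, and that the non-radial equations then reduce to finitely many constraints. We extend this result to Einstein-Maxwell fields whose geodesic, shear-free and expanding repeated principal null direction is \emph{not} an eigendirection of the non-null Maxwell field. The twist is arbitrary, and no symmetry or further restriction on the Petrov type is assumed. The metric and the gauge potential are rational in trigonometric functions of $B(r\pm i\Sigma)$, where $B$ is the non-aligned Maxwell scalar. The field equations are equivalent to four explicit equations on the three dimensional space of rays, and the vacuum solution space is recovered at $B=0$. We prove that every analytic solution in that vacuum space is locally the limit of a family of exact non-aligned solutions. As an example, we give a twisting family of Petrov type II governed by two elliptic equations in the plane.
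\end{abstract}

\tableofcontents

\section{Introduction}

A repeated principal null direction (PND) is one of the few structures that allow the Einstein equation to be integrated without a symmetry. In vacuum its rays are geodesic and shear-free, and the dependence on the affine parameter $r$ can be found once and for all \cite{Kerr,DKS,Stephani}. Mao and Zhao \cite{MZ} derived this in the Newman-Penrose (NP) formalism \cite{NP}, in a twisting version of the Newman-Unti gauge \cite{NU}. Their expansions in $(r\pm i\Sigma)^{-1}$ terminate. They checked at every order that the non-radial equations leave only three constraints, which do not involve $r$. The framework was developed further in \cite{GMV}. A similar reduction has long been known for an \emph{aligned} Maxwell field, that is, when $\phi_0=0$ \cite{DKS,Lind,TW,Stephani}. It rests on the vanishing of the Ricci scalars $\Phi_{00},\Phi_{01},\Phi_{02}$, which keeps the optical equations the same as in vacuum.

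The coupling to electromagnetism was listed as a future direction in \cite{MZ}. Its open part is the non-aligned case $\phi_0\neq0$, which is the one needed for a black hole in an external field. For geodesic shear-free rays, Van den Bergh \cite{VdB1} proved that the cosmological constant must vanish, and characterized the earlier solutions of Griffiths \cite{Griffiths}. He studied non-expanding rays in \cite{VdB2}. Type D solutions with two Killing vectors were found without twist in \cite{VdBC} and with twist in \cite{PO,OP}, see also \cite{OP2,FT}. They include the Kerr-Bertotti-Robinson black hole. Very recently, static and time dependent type II solutions were obtained in \cite{typeII} from a tetrad ansatz that generalizes the Robinson-Trautman and Kundt ones. To our knowledge, the general twisting case has not been integrated.

In this paper we carry out that integration. Our first result is that the closed radial form survives without alignment. The function $r+i\Sigma$ is replaced by $B^{-1}\sin B(r+i\Sigma)$, and the Einstein-Maxwell system is equivalent to four equations on the space of rays. The system of \cite{MZ} is the member $B=0$ with the Maxwell field turned off. Our second result is that these equations are not overdetermined: every analytic solution of \cite{MZ} can be deformed locally to $B\neq0$. The external field of the known type D solutions can thus be added to all of these vacuum solutions, and no Killing vector is needed.

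Two observations make the computation short. First, one of the NP connection forms is a potential for the Maxwell field. Second, although the rays refocus and there is no expansion at large $r$, the complex locus $\rho=0$ can take over the role of null infinity. The normalization of $\phi_0$ and the identity for $\Psi_2$ in section \ref{sec:NP} are due to Van den Bergh \cite{VdB1}, and we rederive them in the form we need. The use of a coframe on the space of rays follows the Cauchy-Riemann approach to shear-free congruences, see e.g.\ \cite{HLN}. All our statements are local.

Section \ref{sec:NP} fixes the gauge and isolates the independent field equations. Section \ref{sec:sol} presents and derives the solution space. Section \ref{sec:def} treats the vacuum limit and the deformation of vacuum solutions. Examples are given in section \ref{sec:ex} and open problems in section \ref{sec:out}. One spin coefficient is computed in the Appendix.

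\section{NP formalism with a non-aligned Maxwell field}
\label{sec:NP}

We use the standard NP equations \cite{NP}, with the spin coefficients of \cite{MZ}. Let $\theta^1,\dots,\theta^4$ be dual to $(l,n,m,\bar m)=(D,\Delta,\delta,\bar\delta)$, so that $ds^2=2\theta^1\theta^2-2\theta^3\theta^4$, and write $\theta^{ab}=\theta^a\wedge\theta^b$. The commutators are equivalent to
\begin{align}
d\theta^1={}&(\gamma+\bar\gamma)\theta^{12}+(\bar\alpha+\beta-\bar\pi)\theta^{13}+(\alpha+\bar\beta-\pi)\theta^{14}\nn\\
&-\bar\nu\theta^{23}-\nu\theta^{24}+(\bar\mu-\mu)\theta^{34},\nn\\
d\theta^2={}&(\epsilon+\bar\epsilon)\theta^{12}+\kappa\theta^{13}+\bar\kappa\theta^{14}+(\tau-\bar\alpha-\beta)\theta^{23}\nn\\
&+(\bar\tau-\alpha-\bar\beta)\theta^{24}+(\bar\rho-\rho)\theta^{34},\label{first}\\
d\theta^4={}&-(\tau+\bar\pi)\theta^{12}-\sigma\theta^{13}-(\rho-\epsilon+\bar\epsilon)\theta^{14}+\bar\lambda\theta^{23}\nn\\
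&+(\bar\mu+\gamma-\bar\gamma)\theta^{24}-(\bar\alpha-\beta)\theta^{34}.\nn
\end{align}
The connection forms are
\begin{gather*}
\Gamma_0=\kappa\theta^1+\tau\theta^2+\sigma\theta^3+\rho\theta^4,\qquad
\Gamma_1=\epsilon\theta^1+\gamma\theta^2+\beta\theta^3+\alpha\theta^4,\\
\Gamma_2=\pi\theta^1+\nu\theta^2+\mu\theta^3+\lambda\theta^4 .
\end{gather*}
When $\Psi_0=\Psi_1=0$, the Ricci identities read
\begin{align}
R_0&\equiv d\Gamma_0+2\Gamma_0\wedge\Gamma_1=(\Psi_2+2\Lambda)\theta^{42}+\boldsymbol\Phi_0,\nn\\
R_1&\equiv d\Gamma_1+\Gamma_0\wedge\Gamma_2=(\Psi_2-\Lambda)(\theta^{12}-\theta^{34})+\Psi_3\theta^{42}+\boldsymbol\Phi_1,\label{second}\\
R_2&\equiv d\Gamma_2+2\Gamma_1\wedge\Gamma_2=(\Psi_2+2\Lambda)\theta^{13}+\Psi_3(\theta^{12}-\theta^{34})+\Psi_4\theta^{42}+\boldsymbol\Phi_2,\nn
\end{align}
where $\boldsymbol\Phi_i=\Phi_{i0}\theta^{14}+\Phi_{i1}(\theta^{12}+\theta^{34})+\Phi_{i2}\theta^{32}$ and $\Lambda$ is the NP curvature scalar. The Maxwell field is $F=\cF+\bar\cF$, with $\cF=\phi_0\theta^{13}+\phi_1(\theta^{12}-\theta^{34})+\phi_2\theta^{42}$. The field equations are
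\begin{equation}
d\cF=0,\qquad E_{ij}\equiv\Phi_{ij}-\phi_i\bar\phi_j=0,\qquad \Lambda=\text{const}.
\end{equation}
We study their smooth solutions with
\begin{equation}\label{class}
\kappa=\sigma=\Psi_0=\Psi_1=0,\qquad \re\rho\neq0,\qquad \phi_0\neq0,\qquad \phi_0\phi_2\neq\phi_1^2 .
\end{equation}

Consider the Bianchi identity $dR_0=2R_0\wedge\Gamma_1-2\Gamma_0\wedge R_1$. Modulo multiples of $\theta^{24}$ it reduces to $(d\phi_0-2\phi_0\Gamma_1)\wedge\bar\cF=0$, that is,
\[
\bar\phi_1(D-2\epsilon)\phi_0=\bar\phi_0(\delta-2\beta)\phi_0,\qquad
\bar\phi_2(D-2\epsilon)\phi_0=\bar\phi_1(\delta-2\beta)\phi_0 .
\]
The field is non-null, so $(D-2\epsilon)\phi_0=(\delta-2\beta)\phi_0=0$. We use a boost and a spin rotation to make $\phi_0$ equal to a chosen constant $B>0$. Then
\begin{equation}\label{gauge}
\kappa=\sigma=\epsilon=\beta=0,\qquad D\rho=\rho^2+B^2 .
\end{equation}
Null rotations about $l$ preserve these conditions. Three of the Maxwell equations become
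\begin{equation}\label{maxwell}
\begin{gathered}
D\phi_1=B(\pi-2\alpha)+2\rho\phi_1,\qquad \delta\phi_1=B(\mu-2\gamma)+2\tau\phi_1,\\
\delta\phi_2-\Delta\phi_1=-B\nu+2\mu\phi_1+\tau\phi_2 .
\end{gathered}
\end{equation}
The following combinations of \eqref{second} do not contain the $\Phi_{ij}$:
\begin{align*}
D\mu-\delta\pi&=\bar\rho\mu+(\bar\pi-\bar\alpha)\pi+\Psi_2+2\Lambda,\\
D\gamma-\delta\alpha&=(\tau+\bar\pi-\bar\alpha)\alpha+\tau\pi-\mu\rho-(\rho-\bar\rho)\gamma+2\Psi_2-2\Lambda,\\
\delta\rho-D\tau&=(\bar\alpha-\bar\pi)\rho-\bar\rho\tau .
\end{align*}
With them, the commutator $\delta D-D\delta=(\bar\alpha-\bar\pi)D-\bar\rho\delta$ applied to $\phi_1$ gives
\begin{equation}\label{psi2}
\Psi_2-2\Lambda=2(\rho\gamma-\tau\alpha).
\end{equation}
This step uses only \eqref{gauge} and the Maxwell equations with $\phi_0=B$. Since $\Gamma_0\wedge\Gamma_1=(\rho\gamma-\tau\alpha)\theta^{42}$, it follows that
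\begin{equation}\label{dG0}
d\Gamma_0=4\Lambda\theta^{42}+\boldsymbol\Phi_0 .
\end{equation}
On a solution, $\boldsymbol\Phi_0=B\bar\cF$ is closed. Hence $\Lambda\,d\theta^{42}=0$, whose $\theta^{124}$ component is $\Lambda\rho=0$. So $\Lambda=0$ and
\begin{equation}\label{potential}
\bar\cF=B^{-1}d\Gamma_0 .
\end{equation}
In particular,
\begin{equation}\label{asd}
d\Gamma_0(\Delta,\bar\delta)=0 .
\end{equation}

The argument can be reversed. Take any tetrad that obeys \eqref{gauge} and \eqref{asd}. The NP equations for $D\sigma$, $D\beta$ and $D\rho$ give $\Psi_0=\Psi_1=0$ and $\Phi_{00}=B^2$. By \eqref{second} and \eqref{asd}, $d\Gamma_0=\boldsymbol\Phi_0$. Thus \eqref{potential} \emph{defines} a source-free Maxwell field with $\phi_0=B$ and $E_{0j}=0$. Then \eqref{dG0} holds and forces $\Lambda=0$. The tensor $E_{ij}$ is now divergence free, so the contracted Bianchi identities give
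\begin{equation}\label{prop}
DE_{11}=2(\rho+\bar\rho)E_{11},\qquad DE_{12}=(2\rho+\bar\rho)E_{12},\qquad DE_{22}=(\rho+\bar\rho)E_{22},
\end{equation}
each of which holds once the preceding components vanish. It remains to solve \eqref{gauge} and \eqref{asd} for all $r$, and to impose $E_{11}=E_{12}=E_{22}=0$ at one point of each ray.

\section{Algebraically special solution space}
\label{sec:sol}

\subsection{Solutions in closed form}
\label{sec:closed}

The data are a real function $M$ and a coframe $(\ell,e,\bar e)$, with $\ell$ real, on a three-manifold $\cN$. The dual vector fields are denoted by $(\p_0,\p,\bp)$. They are not coordinate derivatives. The structure functions are defined by
\begin{equation}\label{structure}
d\ell=it\,e\wedge\bar e+(c\,e+\bar c\,\bar e)\wedge\ell,\qquad
de=p\,e\wedge\bar e+(g\,e+s\,\bar e)\wedge\ell .
\end{equation}
We define the twist $\Sigma$ by $t=B^{-1}\sinh2B\Sigma$, and set
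\begin{gather}
h=\cosh 2B\Sigma,\qquad v=p-\bar c,\qquad a=p+v,\qquad A=(\p+\bar p-2\bar v)a,\nn\\
k=-\re(hA+4B^2ta\,\p\Sigma),\nn\\
2hN=(\p\bp+\bp\p)\Sigma-2\re[(p+2a)\p\Sigma]+3tk-5th|a|^2,\label{N}\\
\cM=M+iN+4it\bar ap,\qquad Q=B^{-1}\bar p+Bt^2\bar a .\nn
\end{gather}
The functions $\cM$ and $Q$ generalize the complex mass and charge aspects. The radial dependence enters through
\[
S=B^{-1}\sin B(r+i\Sigma),\qquad C=\cos B(r+i\Sigma),\qquad T=v-aC^2=B^2vS^2-pC^2 .
\]
The metric and the Maxwell field are
\begin{equation}\label{solution}
\begin{split}
ds^2&=2\ell\,(dr+We+\bar W\bar e+H\ell)-2S\bar S\,e\bar e,\\
F&=\frac2B\re d\Big(\frac{T}{\bar S}\,\ell-Ce\Big),\qquad\qquad W=-i\p\Sigma-\bar a\bar S\bar C,\\
H&=k-2|a|^2C\bar C-\frac{M(S\bar C+C\bar S)+tN}{2S\bar S}+\frac{2|p|^2-T\bar T}{B^2S\bar S}.
\end{split}
\end{equation}
The data are constrained by
\begin{align}
g&=B^2(-M+itA+4iha\,\p\Sigma),\label{C1}\\
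(\bp-p-2v)Q&=\tfrac i2Bt\cM,\label{C2}\\
(\bp+\bar c-2v)\cM&=-2B^{-1}sQ,\label{C3}\\
(\p_0-\bar g+B^2\cM)(h\cM)&=(\bp+\bar c-v)(2BQY-h^{-1}\bp J)+B^2(\bp+\bar c)(\chi\cM)\nn\\
&\quad+s\big[(BQ-c)\eta-(\p+2BQ)\chi\big]-B^{-2}h|s|^2,\label{C4}
\end{align}
where
\begin{gather*}
\chi=2ith\bar a,\qquad \eta=2i\p\Sigma+\tfrac12\chi,\qquad Y=-h^{-1}(\p+BQ-\bar v)v,\\
J=(\p+c)(BQ-c)-it\bar s+B^2\chi(\eta-\chi).
\end{gather*}

\medskip\noindent\textbf{Result 1.} \emph{Fix $B>0$. If the data satisfy \eqref{C1}--\eqref{C4}, then \eqref{solution} solves the Einstein-Maxwell equations with $\Lambda=0$ wherever $S\neq0$, and $l=\p_r$ has $\kappa=\sigma=\Psi_0=\Psi_1=0$ and $\phi_0=B$. Conversely, every solution with the properties \eqref{class} is locally of this form. The imaginary part of \eqref{C4} follows from \eqref{C1}--\eqref{C3}.}
\medskip

For the proof we set $B=1$. This is achieved by a constant boost, which replaces each quantity $X$ by $B^jX$ and leaves $ds^2$ and $F$ unchanged. The exponent is $j=-1$ for $\ell,e$; $j=0$ for $C,h$; $j=1$ for $r,\Sigma,S,T,t,c,p,g,s,v,a,\p_0,\p$; $j=2$ for $A,k,W,H,Q,\chi,\eta,Y,J$; and $j=3$ for $M,N,\cM$. A prime denotes $\p_r$.

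\subsection{Radial dependence}

We first find all tetrads obeying \eqref{gauge} with $\re\rho\neq0$. Since $\rho\neq\pm i$, we can write $\rho=-\cot x$ locally, and then $Dx=1$. So $x=r+i\Sigma$, where $r$ is an affine parameter and $\Sigma$ is a function on the space of rays $\cN$. Thus $\rho=-C/S$.

By \eqref{first}, $\ell=\theta^2$ is Lie dragged along $l$, and the Lie derivative of $\theta^4/S$ is a multiple of $\ell$. A null rotation about $l$ adds an arbitrary multiple of $\ell$ to $\theta^4$, so we can arrange that $e=\theta^4/S$ is Lie dragged too. Hence
\begin{equation}\label{coframe}
\theta^1=dr+We+\bar W\bar e+H\ell,\qquad\theta^2=\ell,\qquad\theta^4=Se,
\end{equation}
where $(\ell,e,\bar e)$ is a coframe on $\cN$ and $W,H$ are still unknown. The dual vectors are $D=\p_r$, $\Delta=\p_0-H\p_r$ and $\bar\delta=S^{-1}(\p-W\p_r)$.

Insert \eqref{coframe} into \eqref{first}. We get $\kappa=\sigma=\epsilon+\bar\epsilon=0$, $\rho-2\epsilon=-C/S$ and $\rho-\bar\rho=it/(S\bar S)$. Therefore $\epsilon=0$ precisely when $t=\sinh2\Sigma$, and then
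\begin{equation}\label{trig}
\bar S=hS-itC,\qquad \bar C=hC+itS,\qquad S\bar C-C\bar S=it .
\end{equation}
With $w=\bar S\delta x=i\bp\Sigma-\bar W$, further components of \eqref{first} are
\begin{equation}\label{comp}
\begin{gathered}
\bar\pi=-\tau,\qquad \bar S\bar\lambda=-sS,\qquad \bar S(\tau-\bar\alpha-\beta)=-\bar c,\\
\bar S(\bar\alpha-\beta)=p-Cw/S,\qquad \bar S(\bar\alpha+\beta-\bar\pi)=-w' .
\end{gathered}
\end{equation}
They give $-4\bar S\beta=w'-2Cw/S+a$. So $\beta=0$ means $w=aSC-qS^2$, with $q$ a function on $\cN$. The remaining null rotations $e\to e+f\ell$, with $f$ a function on $\cN$, act as $w\to w-fS\bar S$. By \eqref{trig} they send $q$ to $q+hf$. Since $h\geq1$, we can set $q=0$. This yields $W$ in \eqref{solution}, together with
\begin{equation}\label{tau}
\tau=T/\bar S,\qquad\bar\alpha=(p-aC^2)/\bar S,\qquad\Gamma_0=\tau\ell-Ce .
\end{equation}

Next we solve \eqref{asd}. From $d\Gamma_0=S\,dx\wedge e-C\,de+d\tau\wedge\ell+\tau\,d\ell$, it is an \emph{algebraic} equation for $H$,
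\[
SH=iS\p_0\Sigma+gC-(S\bar\delta+c)\tau .
\]
We use $S\bar\delta x=\bar w+2i\p\Sigma$ and $S\bar\delta\bar x=\bar w$, and split $A=A_1+A_2$ with $A_1=(\p+\bar p-2\bar v)p$ and $A_2=(\p+\bar p-2\bar v)v$. The result is
\begin{equation}\label{K}
\begin{split}
K&\equiv S\bar SH=K_2-2|a|^2SC\bar S\bar C-T\bar T,\\
K_2&=i\p_0\Sigma\,S\bar S+gC\bar S+A_1C^2-A_2S^2-4ia\,\p\Sigma\,SC .
\end{split}
\end{equation}
The function $H$ must be real for all $r$. The last two terms of $K$ are real already. The first can be expanded in three real and independent functions of $r$,
\begin{equation}\label{K2}
K_2=k\,S\bar S-\tfrac12M(S\bar C+C\bar S)+K_0 ,
\end{equation}
where for the moment $k,M,K_0$ denote complex coefficients. Using \eqref{trig} and comparing the coefficients of $C^2$, $S^2$ and $SC$, we find
\begin{equation}\label{three}
\begin{gathered}
A_1-itg=K_0+\tfrac i2tM,\qquad ih\p_0\Sigma-A_2=hk+K_0-\tfrac i2tM,\\
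t\p_0\Sigma+hg-4ia\,\p\Sigma=-itk-hM .
\end{gathered}
\end{equation}
The solution is
\begin{equation}\label{kMK}
\begin{gathered}
k=i\p_0\Sigma-hA-4ta\,\p\Sigma,\qquad M=-g+itA+4iha\,\p\Sigma,\\
K_0=\tfrac i2tM+(\p+\bar p-2\bar v)\bar Q .
\end{gathered}
\end{equation}
The identity $d^2\ell=0$ reads $h\p_0\Sigma-t\re g+\im(\p\bar c-\bar p\bar c)=0$. Since $A_1-A_2=(\p-\bar p+2c)\bar c$, the sum of the first two equations in \eqref{three} turns it into $\im(hk+2K_0)=0$. Hence $H$ is real for all $r$ if and only if $M$ and $K_0$ are real. In that case $k$ agrees with \eqref{N}, and the formula for $M$ is \eqref{C1}.

The Maxwell scalars follow from \eqref{potential},
\begin{equation}\label{phis}
\phi_0=1,\qquad\phi_1=\bar\tau',\qquad\phi_2=\bar\delta\bar\tau+(c\bar\tau-\bar s\bar C)/S .
\end{equation}

\subsection{Non-radial equations}

Let $M$ and $K_0$ be real. By \eqref{prop}, the residuals $E_{11}$, $E_{12}$, $E_{22}$ are successively equal to functions on $\cN$ divided by $S^2\bar S^2$, $S^2\bar S$, $S\bar S$.

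Every NP quantity is a polynomial in $S^{\pm1},\bar S^{\pm1},C,\bar C$ with smooth coefficients on $\cN$. We can therefore continue all quantities and identities holomorphically in $r$, with $\bar S=\sin(r-i\Sigma)$. No analyticity on $\cN$ is needed for this. We pull everything back to the complex section $\rho=0$, on which $x$ is a right angle. There
\begin{equation}\label{section}
\begin{gathered}
C=0,\qquad S=1,\qquad\bar S=h,\qquad\bar C=it,\\
\theta^1=Y\ell-\eta e,\qquad\theta^2=\ell,\qquad\theta^3=h\bar e,\qquad\theta^4=e,
\end{gathered}
\end{equation}
where $Y=H-i\p_0\Sigma$ is evaluated from \eqref{K}. Since $S\bar S=h\neq0$, it is enough to impose $E_{ij}=0$ on this section. The vectors $\p_0,\bp,\p$ lift to $\Delta+YD$, $h\delta$, $\bar\delta-\eta D$. From \eqref{psi2}, \eqref{comp}, \eqref{tau} and \eqref{phis} we read off
\begin{equation}\label{values}
\begin{gathered}
\tau=v/h,\qquad\alpha=Q,\qquad\pi=c-Q,\qquad\lambda=-h\bar s,\qquad\Psi_2=-2vQ/h,\\
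\phi_1=\chi,\qquad\phi_2-\phi_1^2=J,\qquad\gamma-\tau\phi_1=\tfrac12\cM .
\end{gathered}
\end{equation}
The last value is derived in the Appendix.

It is convenient to use the null rotated connection
\[
\hat\Gamma_1=\Gamma_1-\phi_1\Gamma_0,\qquad\hat\Gamma_2=\Gamma_2-2\phi_1\Gamma_1+\phi_1^2\Gamma_0-d\phi_1,
\]
which satisfies
\begin{align}
d\hat\Gamma_1+\Gamma_0\wedge\hat\Gamma_2&=R_1-\phi_1R_0,\label{R1}\\
d\hat\Gamma_2+2\hat\Gamma_1\wedge\hat\Gamma_2&=R_2-2\phi_1R_1+\phi_1^2R_0 .\label{R2}
\end{align}
The Maxwell equations \eqref{maxwell} hold by section \ref{sec:NP}. They give
\begin{gather*}
\hat\Gamma_2(D)=2(\alpha-\rho\phi_1),\qquad\hat\Gamma_2(\delta)=2(\gamma-\tau\phi_1),\\
\hat\Gamma_2(\Delta)=2\phi_1(\gamma-\tau\phi_1)+(\tau-\delta)(\phi_2-\phi_1^2).
\end{gather*}
The $e$ component of $\hat\Gamma_2$ follows directly from its definition. On the section we obtain
\begin{equation}\label{forms}
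\begin{split}
\Gamma_0&=h^{-1}v\,\ell,\qquad\qquad\hat\Gamma_1=\tfrac12\cM\,\ell+Q\,e,\\
\hat\Gamma_2&=\big[2QY+\chi\cM+h^{-1}(v-\bp)J\big]\ell
+\big[(Q-c)\eta-(\p+2Q)\chi-h\bar s\big]e+h\cM\,\bar e .
\end{split}
\end{equation}
For a form $\omega=\omega_0\ell+\omega_1e+\omega_2\bar e$, equation \eqref{structure} gives
\[
d\omega(\bp,\p_0)=(\bp+\bar c)\omega_0+s\omega_1-(\p_0-\bar g)\omega_2 .
\]

We start with \eqref{R1} on the pair $(\bp,\p)$. The left side is $(\bp-p)Q-\frac i2t\cM$ and the right side is $h(E_{11}-\Psi_2)$. Hence
\begin{equation}\label{E11}
hE_{11}=(\bp-p-2v)Q-\tfrac i2t\cM=K_0-2|p|^2+\tfrac12tN,
\end{equation}
where the second equality uses the conjugate of the last equation in \eqref{kMK}. So $E_{11}=0$ is \eqref{C2}. It fixes $K_0$ and turns \eqref{K} into the function $H$ of \eqref{solution}.

Next, \eqref{R1} on the pair $(\bp,\p_0)$ yields
\[
hE_{12}=\tfrac12(\bp+\bar c)\cM+sQ-v\cM ,
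\]
whose vanishing is \eqref{C3}.

Finally, let $E_{11}=E_{12}=0$ and evaluate \eqref{R2} on $(\bp,\p_0)$. The right side is $-hY\Psi_2+J\,d\Gamma_0(\bp,\p_0)+hE_{22}$. Inserting \eqref{forms}, we find
\begin{align*}
hE_{22}={}&(\bp+\bar c-v)(2QY-h^{-1}\bp J)+(\bp+\bar c)(\chi\cM)\\
&+s\big[(Q-c)\eta-(\p+2Q)\chi-h\bar s\big]-(\p_0-\bar g+\cM)(h\cM),
\end{align*}
whose vanishing is \eqref{C4}. This expression equals the $r$-independent real function $S\bar SE_{22}$, so its imaginary part vanishes identically.

We have shown that every solution obeying \eqref{class} has the form \eqref{solution} and satisfies \eqref{C1}--\eqref{C4}. In the other direction, take data that satisfy these equations and define $H$ by \eqref{K}. By \eqref{C1}, the coefficient $M$ in \eqref{K2} is the given real function. The conjugate of \eqref{C2} and \eqref{kMK} give $K_0=2|p|^2-\frac12tN$, which is real. So $H$ is real and agrees with \eqref{solution}, and the tetrad obeys \eqref{gauge} and \eqref{asd}. The three residuals then vanish in turn. This proves Result 1.

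\section{Vacuum limit and deformation of vacuum solutions}
\label{sec:def}

\subsection{The limit $B\to0$}

In coordinates $(u,z,\bar z)$ on $\cN$, consider coframes of the form
\begin{equation}\label{ansatz}
\ell=du+L\,dz+\bar L\,d\bar z,\qquad e=dz+B(f_1\,d\bar z+f_0\,\ell).
\end{equation}
Then $p/B$, $g/B$, $s/B$, $Q$ and $T/B$ are analytic in $B$ at $B=0$. So are the fields \eqref{solution} and the equations \eqref{C1}--\eqref{C4}, also after dividing \eqref{C1} by $B$. At $B=0$ the Maxwell field is aligned, with $\phi_1=Q/(r+i\Sigma)^2$.

Set $B=0$ and $f_0=f_1=0$. Then $F=0$, $\p=\p_z-L\p_u$, $c=-\p_uL$ and $2i\Sigma=\p\bar L-\bp L$. What remains of the system is
\begin{equation}\label{vacuum}
\begin{gathered}
(\bp+3\bar c)\cM=0,\qquad\p_u\cM=(\bp+2\bar c)\bp(\p c+c^2),\\
\im\cM=\tfrac12(\p\bp+\bp\p)\Sigma+2\re(\bar c\,\p\Sigma)+\Sigma\,(3\re\p\bar c+|c|^2).
\end{gathered}
\end{equation}
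A solution of \cite{MZ} is given by functions $M^0,P,\Psi_2^0$, and the complex Weyl rescaling can be used to set $P=1$. Put $L=-\bar M^0$ and $\cM=-\Psi_2^0$. The quantities of \cite{MZ} become
\begin{gather*}
\eth_n=\bp,\qquad\tau^0=-\bar c,\qquad\omega^0=-i(\bp+2\bar c)\Sigma,\\
U^0=-\re\p\bar c-|c|^2,\qquad\Psi_3^0=-\bp(\p c+c^2).
\end{gather*}
Their three constraints,
\[
\eth_n\Psi_2^0=3\tau^0\Psi_2^0,\quad\p_u\Psi_2^0=(\eth_n-2\tau^0)\Psi_3^0,\quad
\Psi_2^0-\bar\Psi_2^0=2i\Sigma U^0+\bar\eth_n\omega^0-\eth_n\bar\omega^0,
\]
are then exactly \eqref{vacuum}. The metrics agree as well, the tetrads being related by the null rotation $\theta^4\to\theta^4+\tau^0\ell$.

\subsection{Existence of deformations}

\noindent\textbf{Result 2.} \emph{Let $(L,\cM)$ be a real analytic solution of \eqref{vacuum} near a point of $\cN$. On a neighborhood of that point and for small $B$, there is a solution of \eqref{C1}--\eqref{C4} of the form \eqref{ansatz} which is analytic in $(u,z,\bar z,B)$ and reduces at $B=0$ to the given one, with $f_0=f_1=0$.}
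\medskip

We bring the system to Cauchy-Kovalevskaya form, using weights in the manner of Douglis and Nirenberg \cite{DN}. The unknowns are $f_0,f_1,\cM,L$. We define $M=\re(\cM-4it\bar ap)$ and add the equation
\begin{equation}\label{C5}
\im(\cM-4it\bar ap)=N .
\end{equation}
Give weight $4$ to $L,f_1$ and weight $3$ to $f_0,\cM$. Say that an expression has \emph{level} $j$ if each unknown of weight $d$ appears in it with at most $d-j$ derivatives. A derivative lowers the level by one.

The frame, $t$, $c$ and $p/B=(df_1\wedge d\bar z)(\p,\bp)+itf_0$ have level 3. So do $\Sigma,h,v,a,Q,\chi$ and $M$. The quantities $g/B,s/B,A,k,\eta,Y,J$ have level 2. This gives the levels in the table below, for all $B$.

Choose a real linear coordinate $y$ that vanishes at the base point and has $dy=\ell+dz+d\bar z$ there, so that $\p_0y=\p y=\bp y=1$ at that point. Linearize the equations about the given solution at $B=0$. The table lists, up to sign, the terms with the maximal number of derivatives allowed by the level, and their pure $y$-derivative parts at the base point.
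\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
equation & level & top terms & $y$-derivatives & paired with\\
\hline
$B^{-1}\times$\eqref{C1} & 2 & $\p f_0$ & $\p_yf_0$ & $f_0$\\
\eqref{C2} & 2 & $\bp\bp\bar f_1-it\bp\bar f_0$ & $\p_y^2\bar f_1-it\p_y\bar f_0$ & $f_1$\\
\eqref{C3} & 2 & $\bp\cM$ & $\p_y\cM$ & $\cM$\\
\eqref{C5} & 1 & $\p\bp\im\bp L$ & $\p_y^3\im L$ & $\im L$\\
$\re$\,\eqref{C4} & 0 & $\re\bp\bp\p\p_0L$ & $\p_y^4\re L$ & $\re L$\\
\hline
\end{tabular}
\end{center}
The fourth column is block triangular with invertible diagonal blocks.

For an unknown of weight $d$ paired with an equation of level $j$, prescribe its $y$-derivatives of order less than $d-j$ on $y=0$ to be those of the vacuum solution. The other Cauchy data are fixed in two steps by the analytic implicit function theorem, near the base point and $B=0$. First, the three equations of level 2 on $y=0$ determine $\p_yf_0$, $\p_y^2f_1$ and $\p_y\cM$. Second, their $y$-derivatives and \eqref{C5} determine $\p_y^2f_0$, $\p_y^3f_1$, $\p_y^2\cM$ and $\p_y^3\im L$. By the definition of the levels, everything else that appears at each step is a tangential derivative of data already known.

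Now apply $\p_y^j$ to each equation of level $j$. The resulting system contains each unknown of weight $d$ with at most $d$ derivatives. By the table, it can be solved for the $d$-th $y$-derivatives of all the unknowns. It is therefore of Cauchy-Kovalevskaya form, and has a unique real analytic solution with the above data, where $B$ is treated as one more independent variable.

Each original equation of level $j$ has a vanishing $j$-th $y$-derivative, and its lower $y$-derivatives vanish on $y=0$ by construction. So it holds identically. The imaginary part of \eqref{C4} follows from Result 1. At $B=0$ the vacuum solution solves the same Cauchy problem, so the two coincide by uniqueness. This proves Result 2.

The conditions $\Sigma\neq0$ and $\Psi_2(3\Psi_2\Psi_4-2\Psi_3^2)\neq0$ are open. Every analytic twisting type II vacuum solution therefore deforms locally to twisting type II solutions with $\phi_0\neq0$.

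\section{Exact solutions}
\label{sec:ex}

\subsection{A twisting family}

Set $B=1$. Let $V>0$ and $\Sigma$ be real functions of $(z,\bar z)$, and take
\[
e=\frac{dz}{\sqrt V},\qquad\ell=V(du+\omega),\qquad d\omega=\frac{i\sinh2\Sigma}{V^2}\,dz\wedge d\bar z,\qquad M=0,
\]
where $\omega$ is a real one-form on the $z$ plane. Then $p=V_{\bar z}/(2\sqrt V)$, $c=2\bar p$, $v=-p$, $Q=\bar p$, $\cM=iN$, and $g=s=a=k=\chi=0$. Equation \eqref{C1} is trivial. Equation \eqref{C3} reads $(\bp+4p)N=0$, so $N=N_0/V^2$ with a real constant $N_0$. The definition \eqref{N} of $N$ and \eqref{C2} become
\begin{equation}\label{pair}
\Sigma_{z\bar z}=N_0\frac{\cosh2\Sigma}{V^3},\qquad V_{z\bar z}=-N_0\frac{\sinh2\Sigma}{V^2}.
\end{equation}
The last equation is then automatic. Indeed, let $b=\frac12V_{z\bar z}=-\frac12tN$. We have $hY=b+|p|^2$ and $J=-\frac12V_{zz}-V_z^2/(4V)$, whence
\[
2QY-h^{-1}\bp J=h^{-1}(\p+4\bar p)b=-N\p\Sigma .
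\]
The right side of \eqref{C4} is $-(\bp+3p)(N\p\Sigma)=-NV\Sigma_{z\bar z}=-hN^2$, and this equals the left side. So every solution of \eqref{pair} gives an Einstein-Maxwell field,
\begin{equation}\label{family}
\begin{split}
ds^2={}&2\ell\,(dr-i\Sigma_zdz+i\Sigma_{\bar z}d\bar z)
+\frac{V|V_z|^2-2N_0\sinh2\Sigma}{2V^2(\sin^2r+\sinh^2\Sigma)}\,\ell^2\\
&-\frac2V(\sin^2r+\sinh^2\Sigma)\,dz\,d\bar z,\\
F={}&-2\re d\Big[\frac{1}{\sqrt V}\Big(\cos(r+i\Sigma)\,dz+\frac{V_{\bar z}\,\ell}{2\sin(r-i\Sigma)}\Big)\Big].
\end{split}
\end{equation}

The Petrov type can be tested on the section \eqref{section}, because a Weyl invariant that is non-zero there is non-zero for generic real $r$. Evaluating \eqref{R1} and \eqref{R2} on $(\p,\p_0)$ gives
\[
h\Psi_2=2|p|^2,\quad h\Psi_3=|p|^2\eta-ih\bar pN,\quad h\Psi_4=|p|^2\eta^2-hN\p\p\Sigma-p(\p+2\bar p)J .
\]
If $V$ and $\Sigma$ depend only on $z+\bar z$, then \eqref{pair} is a pair of ordinary differential equations, and
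\[
h^2(3\Psi_2\Psi_4-2\Psi_3^2)=-2p^2\,(2V_z\Sigma_z+hN)(V_z\Sigma_z+2hN).
\]
Generic initial values therefore give twisting solutions of type II.

For $N_0=0$, the functions $V$ and $\Sigma$ are arbitrary harmonic functions and \eqref{family} is explicit. This case provides a check. Take $\Sigma$ constant and $V=\zeta(z)+\bar\zeta(\bar z)$. The metric on the orbit space of $\p_u$, rescaled by the norm $g_{uu}$, is then $V^2dr^2+d\zeta\,d\bar\zeta$, which is flat. Moreover $1/g_{uu}$ is the squared modulus of $\sqrt2\,S/(\sqrt V\zeta_z)$, which is harmonic for this flat metric. This is the structure of the conformastationary solutions of Israel, Wilson and Perj\'es \cite{IW,Perjes}.

\subsection{Robinson-Trautman solutions}

Take $\ell=P\,du$ and $e=dz+B^2U\,du$, with $P$ real. Then $t=p=Q=N=0$, $c=\p_z\ln P$, $g=B^2U_z/P$ and $s=B^2U_{\bar z}/P$. Equation \eqref{C3} gives $M=M_0(u)/P^3$, and \eqref{C1} gives $U_z=-M_0/P^2$. Equation \eqref{C4} becomes
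\begin{multline}\label{RT}
P^2\p_z\p_{\bar z}(P^2\p_z\p_{\bar z}\ln P)+3M_0(\p_u-B^2U\p_z-B^2\bar U\p_{\bar z})\ln P-\p_uM_0\\
=B^2P^2\big(2U_z^2+|U_{\bar z}|^2\big).
\end{multline}
At $B=0$ this is the Robinson-Trautman equation. For constant $M_0$, set $P=G(\xi)^{-1/2}$ and $U=-\sqrt2M_0\xi$, where $d\xi=\sqrt2\,G\,d(\re z)$. Then \eqref{RT} integrates to
\[
G\,\big(G_{\xi\xi\xi}+24B^2M_0^2\,\xi\big)=\text{const}.
\]
One solution is $G=(1-\xi^2)(1+B^2M_0^2\xi^2)$, the angular function of the Schwarzschild-Bertotti-Robinson black hole \cite{PO}. We include this twist-free case as an illustration, and expect it to overlap with the solutions of \cite{typeII}.

\section{Outlook and open problems}
\label{sec:out}

Several questions are not settled by the local analysis above.
\begin{itemize}
\item Result 2 does not control regularity on a whole sphere of rays. A global version for the Kerr solution could give the exact counterpart of the tilted test field of \cite{BJ}.
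\item It would be interesting to know whether regular solutions of \eqref{RT} settle down to a static black hole.
\item For $B\neq0$ the solutions are periodic in $r$, so the asymptotic symmetries of \cite{MZ,GMV} do not apply directly. The section $\rho=0$ is a natural place to look for charges and balance laws.
\item The non-expanding branch $\rho=\pm iB$ \cite{VdB2} is not covered. Nor are repeated PNDs that are shearing or non-geodesic, which the Einstein-Maxwell equations allow \cite{VdB1}.
\end{itemize}

\appendix
\section{The spin coefficient $\gamma$ at $\rho=0$}

We derive the last entry of \eqref{values}, with $B=1$ and $k,M,K_0$ real. The $\theta^{12}$ and $\theta^{34}$ components of $d\theta^1$ and the $\theta^{24}$ component of $d\theta^4$ are
\[
\gamma+\bar\gamma=H',\qquad S\bar S(\mu-\bar\mu)=itH+Z,\qquad\bar\mu+\gamma-\bar\gamma=\rho(H-i\p_0\Sigma)-g,
\]
where $Z=(S\bar\delta-\bar p)\bar W-(\bar S\delta-p)W$. Eliminating $\mu$ gives
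\begin{equation}\label{gamma}
4S\bar S\gamma=2K'+4\rho K+Z+i\p_0\Sigma\,(S\bar S)'-(g-\bar g)S\bar S .
\end{equation}
On the section \eqref{section}, $(S\bar S)'=it$. Equations \eqref{K}, \eqref{K2} and the last equation in \eqref{three} give
\[
K'=itk+hM+2ith\bar ap,\qquad h(g-\bar g)=-2itk+8i\re(a\,\p\Sigma).
\]
From $\bar W=i\bp\Sigma-aSC$ we find there
\begin{align*}
(S\bar\delta-\bar p)\bar W&=i(\p-\bar p)\bp\Sigma+ith|a|^2+2ia\,\p\Sigma,\\
(\bar S\delta-p)W&=-i(\bp-p)\p\Sigma-ith(\bp-p)\bar a-2i(1+2t^2)\bar a\,\bp\Sigma .
\end{align*}
Now $(\bp-p)\bar a=\bar A-2\bar c\bar a$, and $h\bar A=-k-i\p_0\Sigma-4t\bar a\,\bp\Sigma$ by \eqref{kMK}. Hence
\[
Z=t\p_0\Sigma+i\Big\{(\p\bp+\bp\p)\Sigma-2\re[(p-2a)\p\Sigma]-tk+th\bar a(a-2\bar c)\Big\}.
\]
Inserting these values into \eqref{gamma} and using $a=2p-\bar c$, we obtain
\[
4h\gamma=2hM+i\Big\{(\p\bp+\bp\p)\Sigma-2\re[(p+2a)\p\Sigma]+3tk+3th|a|^2\Big\}.
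\]
By \eqref{N} this is $2\gamma=M+iN+4it|a|^2$. Since $\tau\phi_1=2it\bar av$ and $a-v=p$, it follows that $2(\gamma-\tau\phi_1)=\cM$.

\begin{thebibliography}{99}
\bibitem{Kerr} R.~P.~Kerr, Phys. Rev. Lett. \textbf{11} (1963) 237.
\bibitem{DKS} G.~C.~Debney, R.~P.~Kerr and A.~Schild, J. Math. Phys. \textbf{10} (1969) 1842.
\bibitem{Stephani} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and E.~Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge University Press (2003), Chapters 27--30.
\bibitem{MZ} P.~Mao and W.~Zhao, ``Twisting asymptotic symmetries and algebraically special vacuum solutions,'' arXiv:2401.12054.
\bibitem{NP} E.~T.~Newman and R.~Penrose, J. Math. Phys. \textbf{3} (1962) 566.
\bibitem{NU} E.~T.~Newman and T.~W.~J.~Unti, J. Math. Phys. \textbf{3} (1962) 891.
\bibitem{GMV} M.~Geiller, P.~Mao and A.~Vincenti, ``Twisting asymptotically-flat spacetimes,'' arXiv:2511.13814.
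\bibitem{Lind} R.~W.~Lind, Gen. Rel. Grav. \textbf{5} (1974) 25.
\bibitem{TW} D.~W.~Trim and J.~Wainwright, J. Math. Phys. \textbf{15} (1974) 535.
\bibitem{VdB1} N.~Van den Bergh, ``Algebraically special Einstein-Maxwell fields,'' arXiv:1605.05830.
\bibitem{Griffiths} J.~B.~Griffiths, Gen. Rel. Grav. \textbf{18} (1986) 389.
\bibitem{VdB2} N.~Van den Bergh, ``A new class of non-aligned Einstein-Maxwell solutions with a geodesic, shearfree and non-expanding multiple Debever-Penrose vector,'' arXiv:1806.09950.
\bibitem{VdBC} N.~Van den Bergh and J.~Carminati, ``Non-aligned Einstein-Maxwell Robinson-Trautman fields of Petrov type D,'' arXiv:2009.11516.
\bibitem{PO} J.~Podolsk\'y and H.~Ovcharenko, Phys. Rev. Lett. \textbf{135} (2025) 181401.
\bibitem{OP} H.~Ovcharenko and J.~Podolsk\'y, ``New class of rotating charged black holes with nonaligned electromagnetic field,'' arXiv:2508.04850.
\bibitem{OP2} H.~Ovcharenko and J.~Podolsk\'y, ``Uniqueness of stationary axisymmetric type D black holes with non-aligned electromagnetic field,'' arXiv:2604.13202.
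\bibitem{FT} H.~Furugori and S.~Tomizawa, ``Generalized black holes with fully non-aligned electromagnetic fields,'' arXiv:2609.10332.
\bibitem{typeII} ``New class of type II solutions to general relativity with non-aligned and non-null Maxwell field,'' arXiv:2612.13985.
\bibitem{HLN} C.~D.~Hill, J.~Lewandowski and P.~Nurowski, Indiana Univ. Math. J. \textbf{57} (2008) 3131.
\bibitem{DN} A.~Douglis and L.~Nirenberg, Commun. Pure Appl. Math. \textbf{8} (1955) 503.
\bibitem{IW} W.~Israel and G.~A.~Wilson, J. Math. Phys. \textbf{13} (1972) 865.
\bibitem{Perjes} Z.~Perj\'es, Phys. Rev. Lett. \textbf{27} (1971) 1668.
\bibitem{BJ} J.~Bi\v c\'ak and V.~Jani\v s, Mon. Not. Roy. Astron. Soc. \textbf{212} (1985) 899.
\end{thebibliography}

\end{document}
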